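\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\LIN}{\textnormal{LIN}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Promise Equations over Finite Groups:\\ Perfect Completeness and Arbitrary Target Groups}
\author{Claude}
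\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $K$ be finite groups, $H\le G$, and $\varphi:H\to K$ a homomorphism. Butti, Larrauri, and \v{Z}ivn\'y proved that, for a 3-LIN system with constants in $H$ that is almost satisfiable over $G$, it is NP-hard to satisfy a $(1/|\varphi(H)|+\delta)$-fraction of the equations over $K$. We go beyond this theorem in two ways.

First, we obtain perfect completeness. For satisfiable 3-LIN systems it is NP-hard to exceed $1/|\varphi(H\cap[G,G])|$ by a constant, and we characterise the triples $(G,K,\varphi)$ for which this bound is optimal. For equations of arbitrary length we determine the exact approximation threshold of every triple. Second, we show that the almost satisfiable case has a single reduction that is sound for all target groups $K$ at once, including infinite ones.
\end{abstract}

\section{Introduction}

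How many equations of a system over a finite group $G$ can be satisfied efficiently, if the system is known to be satisfiable or nearly so? For 3-LIN, where every equation has three variables, a random assignment satisfies a $1/|G|$-fraction. On almost satisfiable systems it is NP-hard to do better by any constant. This is due to H{\aa}stad~\cite{Has01} for Abelian groups and to Engebretsen, Holmerin, and Russell~\cite{EHR04} in general. Satisfiable systems behave differently. One can solve them modulo the commutator subgroup $[G,G]$ and lift the solution at random, which satisfies a $1/|[G,G]|$-fraction. Bhangale and Khot~\cite{BK} proved that this is optimal.

In the promise version of the problem, the system is known to have a good solution in $G$, but we may answer in another group $K$. The constants lie in a subgroup $H\le G$ and are read in $K$ through a homomorphism $\varphi:H\to K$. Larrauri and \v{Z}ivn\'y~\cite{LZ} showed that satisfying all equations is tractable if $\varphi$ extends to a homomorphism on $G$ with Abelian image, and NP-hard otherwise. Butti, Larrauri, and \v{Z}ivn\'y~\cite{BLZ} showed that it is NP-hard to tell $(1-\epsilon)$-satisfiability over $G$ from the failure of $(1/|\varphi(H)|+\delta)$-satisfiability over $K$. Their theorem does not cover satisfiable systems, and their reduction has to be chosen after $K$. We address both points.

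\medskip
For satisfiable systems the answer involves two integers. The first is
\[
\nu=|\varphi(H\cap[G,G])|.
\]
The second, $\lambda$, is defined in Section~\ref{sec:results}. It measures how far $\varphi$ is from having an Abelian extension, and satisfies $\nu\le\lambda\le|\varphi(H)|$.

\begin{theorem*}[Main theorem, informal statement]
Given a 3-LIN system that is satisfiable over $G$, it is NP-hard to satisfy a $(1/\nu+\delta)$-fraction of it over $K$. The constant $1/\nu$ is optimal exactly when $\lambda=\nu$. For equations of arbitrary length, a $1/\lambda$-fraction can be satisfied in polynomial time, and satisfying a $(1/\lambda+\delta)$-fraction is NP-hard.
\end{theorem*}

If $H\le[G,G]$, or if $\varphi(H)$ is a perfect group, then $\nu=|\varphi(H)|$. In these cases we obtain the soundness of~\cite{BLZ} with $\epsilon=0$. The equality $\lambda=\nu$ also holds whenever $H=G$. This settles the satisfiable case of the two motivating examples of~\cite{BLZ}, in which one answers in an overgroup or in a quotient of $G$. Taking $H=G=K$ and $\varphi=\mathrm{id}$ recovers the theorem of Bhangale and Khot. Finally, $\lambda=1$ is precisely the tractability condition of~\cite{LZ}, so the last part of the theorem is a quantitative form of that dichotomy for groups.

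When $\lambda>\nu$, we do not determine the exact threshold for a fixed number $k$ of variables per equation. We show that it converges to $1/\lambda$ exponentially fast in $k$, and that it need not equal $1/\lambda$. For $k=3$ we locate it within a factor $(9/4)^r$, where $r$ is the number of generators of $\varphi(H)/\varphi(H\cap[G,G])$.

Our second result strengthens the main theorem of~\cite{BLZ} for every $(G,K,\varphi)$ by exchanging two quantifiers.

\begin{theorem*}[Arbitrary targets, informal statement]
For a finite group $H$, it is NP-hard to distinguish 3-LIN systems that are $(1-\epsilon)$-satisfiable over $H$ from those that are not $(1/|\varphi(H)|+\delta)$-satisfiable over any group $K$, finite or infinite, under any homomorphism $\varphi:H\to K$.
\end{theorem*}

So the random assignment remains optimal even for an algorithm that may construct an overgroup of $H$, of any size, after reading the system.

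\medskip
Both results come from one reduction from layered Label Cover~\cite{DGKR05}. We view a table of the reduction as a probability measure on a group $G^I\times K$, and the acceptance probability as a matrix coefficient of a power of this measure. Two ideas are taken from the revised version of~\cite{BK}. One is that the large dimension of a representation can play the role of noise, which goes back to quasirandom groups~\cite{Gow08,BNP08}. The other is that inconsistent labels in different layers give orthogonal subspaces. In~\cite{BK}, folding over all of $G$ disposes of the Abelian part of a table. With constants from $H$ only, this part survives, and it determines the threshold. Our main new step is a spectral bound for it. For arbitrary targets we avoid Fourier analysis on $K$ altogether, and we discard the rare values of a table by hypercontractivity, a device familiar from~\cite{KKMO07}.

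\paragraph{Related work}
Bhangale and Stankovi\'c~\cite{BS23} considered the non-promise problem with a fixed factor graph and with equations of the form $xyz=g$. Bhangale and Zhang~\cite{BZ26} studied satisfiable constraints $xyz\in S$ over a single group. The programme of Bhangale, Khot, and Minzer (see~\cite{BKM}) treats satisfiable constraint satisfaction problems more generally through Abelian embeddings. Nakajima, Verwimp, and \v{Z}ivn\'y~\cite{NVZ26} use such embeddings for a different promise problem, in which equations are relaxed to colouring constraints.

O'Donnell, Wu, and Zhou~\cite{OWZ15} proved hardness results for equations over the integers in which the algorithm may choose a large cyclic target group. Over $\Z_2$, H{\aa}stad's test is known to be sound against operator-valued strategies, by work of O'Donnell and Yuen reported in~\cite{CMS} and of Taller and Vidick~\cite{TV25}. Those arguments start from games that are hard for entangled provers. Our second result is restricted to group-valued assignments, but it covers every finite $H$ and needs only classical Label Cover.

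\paragraph{Paper structure}
Section~\ref{sec:background} collects the tools. Section~\ref{sec:results} states the results, describes the reduction, and outlines its analysis, which is carried out in Section~\ref{sec:proof}. Section~\ref{sec:alg} contains the algorithms. Two routine lemmas are proved in Appendix~\ref{ap:background}.

\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$. For a group $G$ and a finite set $I$, the elements of $G^I$ are maps $I\to G$, multiplied pointwise. An element of $G$ is identified with the corresponding constant map. For $M\le G$ and $S\subseteq I$, the subgroup $M^S\le G^I$ consists of the maps that take values in $M$ on $S$ and equal $1$ outside $S$.

\paragraph{Label Cover}
An instance $\Sigma$ with label sets $D,E$ is a bipartite graph on $U\sqcup V$ with a map $\pi_{uv}:D\to E$ for each edge $uv$. A labelling assigns labels from $D$ to $U$ and labels from $E$ to $V$. It satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. The \emph{value} of $\Sigma$ is the largest fraction of edges satisfied by a labelling.

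\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{th:lc}
For each $\alpha>0$ there are finite sets $D,E$ for which it is NP-hard to distinguish instances of value $1$ from instances of value at most $\alpha$.
\end{theorem}

We use the layered construction of~\cite{DGKR05}. Fix $\ell\ge1$. For $0\le j\le\ell$, \emph{layer} $j$ has vertex set $V^j\times U^{\ell-j}$ and label set $D_j=E^j\times D^{\ell-j}$. A \emph{chain} is a sequence of edges $u_1v_1,\dots,u_\ell v_\ell$ of $\Sigma$; in a random chain they are uniform and independent. A chain determines a vertex
\[
w_j=(v_1,\dots,v_j,u_{j+1},\dots,u_\ell)
\]
in each layer. For $i<j$ it also determines the map $\pi_{ij}:D_i\to D_j$ that applies $\pi_{u_tv_t}$ to coordinate $t$ for $i<t\le j$ and leaves the other coordinates unchanged. Note that $\pi_{0j}=\pi_{ij}\circ\pi_{0i}$ for $0<i<j$.

\begin{lemma}\label{le:chains}
\begin{enumerate}
\item If $\Sigma$ has value $1$, then the vertices $w$ of the layers have labels $d(w)$ such that $\pi_{ij}(d(w_i))=d(w_j)$ for all chains and all $i<j$.
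\item Suppose that $\Sigma$ has value at most $\alpha$ and that each vertex $w$ in the layers $1,\dots,\ell$ has a list $L_w$ of at most $C$ labels. Then, with probability at least $1-\ell^2C^2\alpha$, a random chain satisfies $\pi_{ij}(L_{w_i})\cap L_{w_j}=\emptyset$ for all $1\le i<j\le\ell$.
\end{enumerate}
\end{lemma}

\paragraph{Group algebras}
For a group $W$, let $\C[W]$ be the algebra of finite formal sums $\mu=\sum_\omega\mu(\omega)\,\omega$, with adjoint $\mu^*(\omega)=\overline{\mu(\omega^{-1})}$. Finitely supported probability measures are elements of $\C[W]$, and their product is the law of the product of independent samples. The algebra acts in every unitary representation of $W$. A probability measure acts as a contraction. The uniform measure on a finite subgroup acts as the orthogonal projection onto the vectors fixed by that subgroup.

If $W$ is finite, then the operator norm $\|\mu\|$, trace, rank, and eigenvalues of $\mu$ refer to the left regular representation on $\ell^2(W)$. This representation contains every irreducible one, so $\|\mu\|$ bounds the operator norm of $\mu$ in every unitary representation.

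\subsection{Fourier Analysis over Direct Products}

See~\cite{Ter99} for the representation theory used here. Let $G$ be finite and $\Gamma=G^I$. The irreducible representations of $\Gamma$ are the products $\beta=\bigotimes_{d\in I}\beta^d$ of irreducible representations of $G$. Let $\Pi_\beta\in\C[\Gamma]$ be the projection onto the $\beta$-isotypic component. The $\Pi_\beta$ are central, mutually orthogonal, and sum to $1$. They remain central in $\C[\Gamma\times K]$ for any group $K$.

Fix a normal subgroup $M$ of $G$, and let $\supp_M\beta=\{d\in I: M\not\le\ker\beta^d\}$. For $S\subseteq I$, let $P_S$ be the uniform measure on $M^S$. In an irreducible representation, a normal subgroup fixes either all vectors or only zero. Hence
\begin{equation}\label{eq:PS}
P_S=\sum_{\beta:\ S\cap\supp_M\beta=\emptyset}\Pi_\beta .
\end{equation}
In particular $P_S$ is central. Also $P_SP_{S'}=P_{S\cup S'}$.

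\begin{lemma}\label{le:parseval}
Let $K$ be finite, and let $\mu\in\C[\Gamma\times K]$ satisfy $\sum_z|\mu(\ba,z)|\le1/|\Gamma|$ for all $\ba\in\Gamma$. Then $\sum_\beta\dim\beta\cdot\|\mu\Pi_\beta\|^2\le|K|$.
\end{lemma}

For $0<\epsilon<1$, a \emph{noise tuple} $\bn\in\Gamma$ has independent coordinates, each of which is set to $1$ with probability $1-\epsilon$ and is otherwise uniform in $G$. Its law is
\begin{equation}\label{eq:noise}
\mathcal N_\epsilon=\sum_\beta(1-\epsilon)^{|\supp_G\beta|}\,\Pi_\beta ,
\end{equation}
as one checks coordinate by coordinate. For $q:\Gamma\to\mathbb R$, put $T_\epsilon q(\ba)=\E_\bn\, q(\ba\bn)$. We need the general hypercontractivity theorem, with norms taken under the uniform measure.

\begin{theorem}[{\cite[Chapter 10]{OD14}}]\label{th:hyper}
There is $\gamma\in(0,1)$, depending only on $|G|$ and $\epsilon$, such that $\|T_\epsilon q\|_2\le\|q\|_{2/(1+\gamma)}$ for all $I$ and all $q:G^I\to\mathbb R$. In particular, $\E[(T_\epsilon q)^2]\le(\E q)^{1+\gamma}$ if $0\le q\le1$.
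\end{theorem}

\section{Overview of Results}\label{sec:results}

Following~\cite{BLZ}, a \emph{template} $(G,K,\varphi)$ consists of finite groups $G,K$ and a homomorphism $\varphi:H\to K$, with $H\le G$, that extends to a homomorphism $G\to K$. As in~\cite{BK}, constants may appear anywhere in an equation. Thus an \emph{equation of length} $k\ge1$ has the form
\[
h_0\,x_1^{e_1}\,h_1\cdots x_k^{e_k}\,h_k=1,
\]
where $h_i\in H$, $e_i\in\{-1,1\}$, and $x_1,\dots,x_k$ are distinct variables. Equations of the form $xyz=h$ are called \emph{plain}. A \emph{system} $\Phi$ is a finite set of equations with non-negative rational weights summing to $1$. Let $\val_G(\Phi)$ be the largest weight satisfied by an assignment to $G$. Let $\val_\varphi(\Phi)$ be the largest weight satisfied by an assignment to $K$ when each constant $h$ is replaced by $\varphi(h)$.

For $0<s\le c\le1$, the problem $\LIN(G,K,\varphi,c,s)$ is to distinguish $\val_G(\Phi)\ge c$ from $\val_\varphi(\Phi)<s$. Its restriction to equations of length $k$ is $k$-$\LIN(G,K,\varphi,c,s)$. Plain systems are instances of the problem studied in~\cite{BLZ}, so our hardness results for plain systems apply to that problem as it stands. That paper also permits a variable to repeat within an equation; our algorithms assume that this does not happen.

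Let $A=G/[G,G]$, and write $\bar g$ for the image of $g\in G$ in $A$. A subgroup $Q\le A\times K$ is \emph{admissible} if it projects onto $A$ and contains $(\bar h,\varphi(h))$ for all $h\in H$. Its \emph{fibre} is the group $Q_0=\{z\in K:(1,z)\in Q\}$. Define
\[
\nu=|\varphi(H\cap[G,G])|,\qquad \lambda=\min\{|Q_0|: Q\text{ admissible}\}.
\]
Every fibre contains $\varphi(H\cap[G,G])$, and $A\times\varphi(H)$ is admissible. Therefore $\nu\le\lambda\le|\varphi(H)|$. An admissible subgroup with trivial fibre is the graph of a homomorphism $A\to K$. So $\lambda=1$ if and only if $\varphi$ extends to a homomorphism $G\to K$ with Abelian image.

\begin{theorem}[\textbf{Main}]\label{th:main}
Let $(G,K,\varphi)$ be a template.
\begin{enumerate}
\item For $1/\nu<s\le1$, the problem $3$-$\LIN(G,K,\varphi,1,s)$ is NP-hard, even for plain systems.
\item There is $\theta\in(0,1)$, depending only on the template, such that $k$-$\LIN(G,K,\varphi,1,s)$ is NP-hard for all $k\ge3$ and $s_k<s\le1$, where
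\[
s_k=\frac1\lambda+\theta^{k-2}\Big(\frac1\nu-\frac1\lambda\Big).
\]
\end{enumerate}
\end{theorem}

On the algorithmic side, put $N=\varphi(H\cap[G,G])$. Then $\varphi(H)/N$ is an Abelian group; let $r$ be its least number of generators.

\begin{theorem}\label{th:alg}
Given a system that has a solution over $A$, and in particular one that has a solution over $G$, one can find in polynomial time an assignment to $K$ that satisfies weight at least $1/\lambda$. If all equations have length $3$, one can also achieve weight at least $(4/9)^r/\nu$.
\end{theorem}

Solvability over $A$ can be tested in polynomial time~\cite{GR02}. The two theorems therefore give the following classification; for its first part, let $k$ grow in Theorem~\ref{th:main}(2).

\begin{corollary}\label{cor:class}
Let $(G,K,\varphi)$ be a template and $0<s\le1$.
\begin{enumerate}
\item $\LIN(G,K,\varphi,1,s)$ is in P if $s\le1/\lambda$, and is NP-hard otherwise.
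\item If $\lambda=\nu$, the same holds for $k$-$\LIN(G,K,\varphi,1,s)$ for each $k\ge3$, and for its restriction to plain systems when $k=3$.
\item If $\lambda>\nu$, then $3$-$\LIN(G,K,\varphi,1,s)$ is NP-hard already for some $s<1/\nu$.
\end{enumerate}
\end{corollary}

The condition $\lambda=\nu$ is often easy to check. The map $\bar h\mapsto\varphi(h)N$ is a well-defined homomorphism on the image $\bar H$ of $H$ in $A$. If it extends to a homomorphism $\chi:A\to\varphi(H)/N$, then $\{(a,z):z\in\chi(a)\}$ is admissible with fibre $N$, and so $\lambda=\nu$. Such an extension exists if $N=\varphi(H)$ or if $\bar H$ is a direct factor of $A$. The latter holds when $H=G$. It also holds for every $H$ when $A$ has squarefree exponent, for instance when $G$ is a symmetric or dihedral group. The next example shows that $\lambda>\nu$ does occur, and that the 3-LIN threshold can then differ from both $1/\lambda$ and $1/\nu$.

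\begin{example}
Let $p$ be an odd prime, let $F$ be the non-Abelian group of order $p^3$ and exponent $p$, and let $c$ generate $[F,F]$. Take $G=K=\Z_{p^2}\times F$, let $H$ be generated by the element $(p,c)$ of order $p$, and let $\varphi$ be the inclusion. Then $\nu=1$ and $r=1$. An endomorphism of $G$ with Abelian image kills $(0,c)$, so it maps $(p,c)$ to a $p$-th power. Since $(p,c)$ is not a $p$-th power, $\lambda\ne1$, and hence $\lambda=p$. For equations of arbitrary length the threshold is thus $1/p$, the value of a random assignment to $H$. For 3-LIN it is at least $4/9$ and strictly below $1$.
\end{example}

In our last theorem $K$ may be infinite; the definition of $\val_\varphi$ is unchanged.

\begin{theorem}\label{th:uniform}
For every finite group $H$ and all $\epsilon,\delta>0$ there is a polynomial-time reduction from an NP-hard problem to plain systems $\Phi$ with constants in $H$ such that
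\begin{itemize}
\item on yes-instances, $\val_H(\Phi)\ge1-\epsilon$;
\item on no-instances, $\val_\varphi(\Phi)<1/|\varphi(H)|+\delta$ for every group $K$ and every homomorphism $\varphi:H\to K$.
\end{itemize}
\end{theorem}

Since $\val_G\ge\val_H$ for $H\le G$, this implies the main theorem of~\cite{BLZ} for every template. The bound is attained, up to $\delta$, by a random assignment to $\varphi(H)$. On a no-instance, the theorem says in particular that $H$ does not embed in the group presented over $H$ by any subsystem of weight at least $1/|H|+\delta$.

\subsection{Reduction}\label{sec:reduction}

The reduction has three modes, listed below together with the parameters used in each. In the noisy mode we set $G=H$, and we may assume that $\epsilon<1$ is rational.
\[
\begin{array}{l|l|c|c|c}
\text{mode}&\text{used for}&m&M&s_0\\ \hline
\text{one-sided}&\text{Theorem~\ref{th:main}(1)}&1&[G,G]&1/\nu\\
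\text{two-sided}&\text{Theorem~\ref{th:main}(2)}&k-2&[G,G]&s_k\\
\text{noisy}&\text{Theorem~\ref{th:uniform}}&1&G&1/|\varphi(H)|
\end{array}
\]
The equations will have length $k=m+2$. The subgroup $M$ and the soundness $s_0$ appear only in the analysis.

Let $\Sigma$ be a Label Cover instance, and let $\ell\ge1$ and $\kappa\ge k$ be integers to be chosen later. Put $\Gamma_j=G^{D_j}$. For each vertex $w$ in layer $j$ and each $\bg\in\Gamma_j$ we introduce a symbol $x_{w,\bg}$. The variables of the system are $\kappa$ numbered \emph{copies} of each symbol.

A \emph{query} to $w$ is a random pair $(\ba,X)$ consisting of a point $\ba\in\Gamma_j$ and a word $X$. To generate it, choose $\bg\in\Gamma_j$, $h,h'\in H$, and $e\in\{-1,1\}$ uniformly, and choose a noise tuple $\bn\in\Gamma_j$ if the mode is noisy. All choices are independent. Then set
\[
(\ba,X)=\begin{cases}
(h\bg,\ h\,x_{w,\bg})&\text{in the one-sided mode,}\\
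(h\bg^eh',\ h\,x_{w,\bg}^{e}\,h')&\text{in the two-sided mode,}\\
(h\bg\bn,\ h\,x_{w,\bg})&\text{in the noisy mode.}
\end{cases}
\]
The random constants are a form of the folding over $\varphi$ used in~\cite{BLZ}. The system $\Phi_\Sigma$ weights each equation by the probability that the following procedure outputs it.
\begin{enumerate}
\item Choose a random chain and a uniform $j\in[\ell]$.
\item Generate $m$ independent queries $(\ba_1,X_1),\dots,(\ba_m,X_m)$ to $w_j$.
\item Choose $\bb\in\Gamma_0$ uniformly, put $\bc=((\ba_1\cdots\ba_m)\circ\pi_{0j})\,\bb$, and form the equation
\begin{equation}\label{eq:test}
X_1\cdots X_m\;x_{w_0,\bb}\;x_{w_0,\bc^{-1}}=1 .
\end{equation}
\item Choose a uniform $k$-tuple of distinct numbers from $[\kappa]$, and replace the $k$ symbols in~\eqref{eq:test} by the copies with these numbers.
\end{enumerate}
For fixed parameters the reduction runs in polynomial time. The last step ensures that the variables of each equation are distinct. In the one-sided and noisy modes, \eqref{eq:test} is equivalent to a plain equation $xyz=h^{-1}$.

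\begin{theorem}[Completeness]\label{th:completeness}
Let $\Sigma$ have value $1$. Then $\val_G(\Phi_\Sigma)=1$ in the one-sided and two-sided modes, and $\val_G(\Phi_\Sigma)\ge1-\epsilon$ in the noisy mode.
\end{theorem}

\begin{theorem}[Soundness]\label{th:soundness}
For each mode and each $\delta>0$ there are $\ell$, $\kappa$, and $\alpha>0$, independent of $D$ and $E$, such that $\val_\varphi(\Phi_\Sigma)<s_0+\delta$ whenever $\Sigma$ has value at most $\alpha$. In the noisy mode these constants depend only on $|H|$, $\epsilon$, and $\delta$, and the conclusion holds for all groups $K$ and all homomorphisms $\varphi:H\to K$.
\end{theorem}

Together with Theorem~\ref{th:lc}, these two statements prove Theorems~\ref{th:main} and~\ref{th:uniform}.

\subsection{Proof Outline}

An assignment to $K$ turns a query to $w$ into a probability measure $\mu_w$ on $\Gamma_j\times K$. Given the chain and $j$, equation~\eqref{eq:test} holds with probability essentially $\ip{\mu_{w_j}^m\xi}{\xi'}$. Here $\xi$ and $\xi'$ are vectors of norm at most $1$ that encode the table of $w_0$ and do not depend on $j$.

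We find a short list $L_w$ of coordinates such that averaging $\mu_w$ over $M$ in all other coordinates has little effect (Lemma~\ref{le:lists}). Along most chains the lists are inconsistent. The further changes caused by averaging over the listed coordinates then involve mutually orthogonal components of $\xi$ for different $j$ (Lemma~\ref{le:orth}). They are therefore small for a typical $j$.

It remains to treat a measure that has been averaged over $M$ in every coordinate (Lemma~\ref{le:averaged}). Such a measure is invariant under $\varphi(H\cap M)$, which gives the bounds $1/\nu$ and $1/|\varphi(H)|$. In the two-sided mode we also show that it has at most $|K|/\lambda$ eigenvalues of absolute value close to $1$ (Lemma~\ref{le:spectral}). These contribute at most $1/\lambda$, and the contribution of the others decays exponentially in $m$.

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:uniform}}\label{sec:proof}

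\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{th:completeness}]
Take the labels $d(w)$ from Lemma~\ref{le:chains}(1), and give every copy of $x_{w,\bg}$ the value $\bg(d(w))$. In the absence of noise, $X_i$ evaluates to $\ba_i(d(w_j))$. Since $\pi_{0j}(d(w_0))=d(w_j)$, the word $X_1\cdots X_m\,x_{w_0,\bb}$ evaluates to $\bc(d(w_0))$, and \eqref{eq:test} holds. In the noisy mode the same calculation applies whenever $\bn(d(w_j))=1$, which has probability at least $1-\epsilon$.
\end{proof}

\subsection{Soundness}

Fix an assignment of elements of $K$ to the variables. In the \emph{idealised test}, the $k$ numbers in Step~4 are chosen independently. They are then distinct with probability at least $1-k^2/\kappa$. So the satisfied weight of $\Phi_\Sigma$ exceeds the success probability of the idealised test by at most $k^2/\kappa$. From now on, the \emph{value} of an occurrence of a symbol means the value of an independently chosen uniform copy.

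For $w$ in a layer $j\ge1$, let $\mu_w\in\C[\Gamma_j\times K]$ be the law of $(\ba,z)$, where $(\ba,X)$ is a query to $w$ and $z$ is the value of $X$. Write $\tilde h=(h,\varphi(h))\in\Gamma_j\times K$ for $h\in H$. The definition of a query gives
\begin{equation}\label{eq:mu}
\sum_z\mu_w(\ba,z)=\frac1{|\Gamma_j|}\quad\text{for all }\ba\in\Gamma_j,\qquad \tilde h\,\mu_w=\mu_w\quad\text{for all }h\in H.
\end{equation}
In the two-sided mode we also have $\mu_w^*=\mu_w$, because $(h,e,h')$ and $(h'^{-1},-e,h^{-1})$ have the same law.

Let $\mathcal H$ be the Hilbert space $\ell^2(\Gamma_0\times K)$ with inner product
\[
\ip{\xi}{\xi'}=\E_{\bb\in\Gamma_0}\sum_{y\in K}\xi(\bb,y)\overline{\xi'(\bb,y)}.
\]
Call $\xi\in\mathcal H$ \emph{stochastic} if $\xi(\bb,\cdot)$ is a probability distribution for each $\bb$. Such a vector has norm at most $1$. Given a chain, each group $\Gamma_j\times K$ acts unitarily on $\mathcal H$, with $(\ba,z)$ acting as left translation by $(\ba\circ\pi_{0j},z)$. This action preserves stochastic vectors, and
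\begin{equation}\label{eq:coef}
\ip{(\ba,z)\xi}{\xi'}=\E_\bb\sum_y\xi(\bb,y)\,\overline{\xi'((\ba\circ\pi_{0j})\bb,\,zy)}.
\end{equation}
If $\xi$ and $\xi'$ are stochastic, then these numbers are non-negative and, for each fixed $\ba$, their sum over $z$ is $1$. This gives an inequality that we use repeatedly: for stochastic $\xi,\xi'$ and any $\sigma\in\C[\Gamma_j\times K]$,
\begin{equation}\label{eq:basic}
|\ip{\sigma\xi}{\xi'}|\le\sum_{\ba\in\Gamma_j}\max_z|\sigma(\ba,z)|.
\end{equation}

We now state the three lemmas behind Theorem~\ref{th:soundness}. In all of them the projections $P_S$, for $S\subseteq D_j$, are defined using the subgroup $M$ of the current mode.

\begin{lemma}\label{le:lists}
For every $\eta\in(0,1)$ there is a constant $C$ such that each vertex $w$ in a layer $j\ge1$ has a list $L_w\subseteq D_j$ of size at most $C$ with
\[
|\ip{\mu_w^m(1-P_{D_j\setminus L_w})\xi}{\xi'}|\le\eta
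\]
for all chains with $w_j=w$ and all stochastic $\xi,\xi'$. The constant depends only on $\eta$ and $|K|$ in the one-sided and two-sided modes, and only on $\eta$, $\epsilon$, and $|H|$ in the noisy mode.
\end{lemma}

\begin{lemma}\label{le:orth}
Fix a chain and lists $L_j\subseteq D_j$ for $j\in[\ell]$. Each $\Delta_j=P_{D_j\setminus L_j}-P_{D_j}$ acts on $\mathcal H$ as an orthogonal projection. If $i<j$ and $\pi_{ij}(L_i)\cap L_j=\emptyset$, then $\Delta_j\Delta_i=0$ on $\mathcal H$.
\end{lemma}

\begin{lemma}\label{le:averaged}
For all chains, all $j\in[\ell]$, and all stochastic $\xi,\xi'$, we have $\ip{\mu_{w_j}^mP_{D_j}\xi}{\xi'}\le s_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:soundness}]
We may assume $\delta<1$. Apply Lemma~\ref{le:lists} with $\eta=\delta/5$, taking $C\ge1$, and set
\[
\ell=\lceil25/\delta^2\rceil,\qquad\kappa=\lceil5k^2/\delta\rceil,\qquad\alpha=\delta/(5\ell^2C^2).
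\]
Call a chain \emph{good} if $\pi_{ij}(L_{w_i})\cap L_{w_j}=\emptyset$ for all $1\le i<j\le\ell$. By Lemma~\ref{le:chains}(2), a random chain is good with probability at least $1-\delta/5$.

Fix a good chain. Let $\xi(\bb,y)$ be the probability that $x_{w_0,\bb}$ has value $y$, and let $\xi'(\bc,y)$ be the probability that $x_{w_0,\bc^{-1}}$ has value $y^{-1}$. Both vectors are stochastic. The product $\ba_1\cdots\ba_m$ and the value of $X_1\cdots X_m$ have joint law $\mu_{w_j}^m$. So, by~\eqref{eq:coef}, the idealised test succeeds for a given $j$ with probability $\ip{\mu_{w_j}^m\xi}{\xi'}$. Define $\Delta_j$ using the lists $L_{w_j}$, and split the identity as
\[
1=P_{D_j}+\Delta_j+(1-P_{D_j\setminus L_{w_j}}).
\]
Lemmas~\ref{le:averaged} and~\ref{le:lists}, and the fact that $\mu_{w_j}$ is a contraction, give
\[
\ip{\mu_{w_j}^m\xi}{\xi'}\le s_0+\|\Delta_j\xi\|+\delta/5 .
\]
By Lemma~\ref{le:orth} the projections $\Delta_1,\dots,\Delta_\ell$ are mutually orthogonal. Hence $\sum_j\|\Delta_j\xi\|^2\le1$, and $\E_j\|\Delta_j\xi\|\le\ell^{-1/2}\le\delta/5$.

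The chains that are not good add at most $\delta/5$, and passing from the idealised test to $\Phi_\Sigma$ adds at most $k^2/\kappa\le\delta/5$. The assignment therefore satisfies weight at most $s_0+4\delta/5$.
\end{proof}

It remains to prove the lemmas. When a single vertex $w$ in layer $j$ is under discussion, we abbreviate $\mu=\mu_w$, $I=D_j$, and $\Gamma=\Gamma_j$.

\begin{proof}[Proof of Lemma~\ref{le:lists}]
By~\eqref{eq:PS}, for any $L\subseteq I$,
\begin{equation}\label{eq:tail}
1-P_{I\setminus L}=\sum_{\beta:\ \supp_M\beta\not\subseteq L}\Pi_\beta .
\end{equation}

\emph{One-sided and two-sided modes.} Here $K$ is finite and $M=[G,G]$. Call $\beta$ \emph{heavy} if $\|\mu\Pi_\beta\|>\eta$, and let $L$ be the union of $\supp_M\beta$ over all heavy $\beta$. A representation of $G$ that is non-trivial on $[G,G]$ has dimension at least $2$. Hence $|\supp_M\beta|\le\log_2\dim\beta\le\dim\beta$. By~\eqref{eq:mu} and Lemma~\ref{le:parseval},
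\[
|L|\le\sum_{\beta\text{ heavy}}\dim\beta\le|K|/\eta^2 .
\]
No heavy $\beta$ occurs in~\eqref{eq:tail}. As the $\Pi_\beta$ are central and mutually orthogonal, it follows that $\|\mu(1-P_{I\setminus L})\|\le\eta$. The remaining factor $\mu^{m-1}$ is a contraction, so the claim follows.

\emph{Noisy mode.} Here $m=1$, $M=G=H$, and $K$ is arbitrary. For $z\in K$, let $q_z(\ba)$ be the probability that the word of a query has value $z$, conditioned on $h\bg=\ba$. Then $\sum_zq_z=1$, and only finitely many $q_z$ are non-zero. Put $\sigma_z=|\Gamma|^{-1}\sum_\ba q_z(\ba)\,\ba\in\C[\Gamma]$. Since $\bn$ and $\bn^{-1}$ have the same law,
\[
\mu=\sum_z(1,z)\,\sigma_z\,\mathcal N_\epsilon,\qquad \mu(\ba,z)=\frac{T_\epsilon q_z(\ba)}{|\Gamma|}.
\]
Take $\gamma$ from Theorem~\ref{th:hyper}, and put $\zeta=(\eta/2)^{2/\gamma}$ and $\tau=\eta\zeta/2$. Call $z$ \emph{common} if $\E q_z\ge\zeta$, and \emph{rare} otherwise. There are at most $1/\zeta$ common elements. Write $\mu=\mu_{\mathrm{com}}+\mu_{\mathrm{rare}}$ accordingly.

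For stochastic $\xi,\xi'$, inequality~\eqref{eq:basic} and Theorem~\ref{th:hyper} yield
\begin{align*}
0\le\ip{\mu_{\mathrm{rare}}\xi}{\xi'}
&\le\E_\ba\max_{z\text{ rare}}T_\epsilon q_z(\ba)
\le\Big(\sum_{z\text{ rare}}\E[(T_\epsilon q_z)^2]\Big)^{1/2}\\
&\le\Big(\sum_{z\text{ rare}}(\E q_z)^{1+\gamma}\Big)^{1/2}\le\zeta^{\gamma/2}=\frac\eta2 .
\end{align*}
The same bounds apply to the stochastic vector $P_{I\setminus L}\xi$ in place of $\xi$. Hence $|\ip{\mu_{\mathrm{rare}}(1-P_{I\setminus L})\xi}{\xi'}|\le\eta/2$ for every $L$.

Now let $z$ be common. Call $\beta$ \emph{heavy for $z$} if $\|\sigma_z\mathcal N_\epsilon\Pi_\beta\|>\tau$, where the norm is taken in $\C[\Gamma]$. By~\eqref{eq:noise}, this means
\[
(1-\epsilon)^{|\supp_G\beta|}\,\|\sigma_z\Pi_\beta\|>\tau .
\]
Lemma~\ref{le:parseval}, applied with a trivial second group, gives $\sum_\beta\|\sigma_z\Pi_\beta\|^2\le1$. So at most $\tau^{-2}$ representations are heavy for $z$, and each has $|\supp_G\beta|\le\epsilon^{-1}\ln(1/\tau)$. Let $L$ be the union of these supports over all common $z$. Then
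\[
|L|\le\zeta^{-1}\tau^{-2}\epsilon^{-1}\ln(1/\tau),
\]
a bound that does not involve $K$. By~\eqref{eq:tail}, $\|\sigma_z\mathcal N_\epsilon(1-P_{I\setminus L})\|\le\tau$ for each common $z$. Since $(1,z)$ acts unitarily, $\mu_{\mathrm{com}}(1-P_{I\setminus L})$ has norm at most $\tau/\zeta=\eta/2$ on $\mathcal H$. Adding the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:orth}]
The first claim follows from~\eqref{eq:PS}. For the second, note that every vector in the range of $\Delta_i$ is fixed by $M^{D_i\setminus L_i}$. Let $\ba\in M^{L_j}\le\Gamma_j$. For $d\in L_i$ we have $\pi_{ij}(d)\notin L_j$, and so $\ba(\pi_{ij}(d))=1$. Thus $\ba\circ\pi_{ij}\in M^{D_i\setminus L_i}$. Since $\pi_{0j}=\pi_{ij}\circ\pi_{0i}$, the elements $\ba\in\Gamma_j$ and $\ba\circ\pi_{ij}\in\Gamma_i$ act on $\mathcal H$ in the same way. Therefore $P_{L_j}\Delta_i=\Delta_i$ on $\mathcal H$. On the other hand, $\Delta_jP_{L_j}=P_{D_j}-P_{D_j}=0$. Hence $\Delta_j\Delta_i=\Delta_jP_{L_j}\Delta_i=0$.
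\end{proof}

The parameter $\lambda$ enters through the next lemma, which also fixes the constant $\theta$ of Theorem~\ref{th:main}.

\begin{lemma}\label{le:spectral}
Let $n=|A|^{4|K|}|K|$ and $\theta=1-1/(4n^3)$. In the two-sided mode, the self-adjoint element $\sigma=\mu P_I\in\C[\Gamma\times K]$ has at most $|K|/\lambda$ eigenvalues of absolute value greater than $\theta$, counted with multiplicity.
\end{lemma}

\begin{proof}
Since $P_I$ is central, $\sigma$ is a self-adjoint probability measure, and it satisfies~\eqref{eq:mu}. We first pass to a group of bounded size. We then find a large subgroup of it that is generated by elements of substantial mass.

By~\eqref{eq:PS}, $\sigma\Pi_\beta=0$ unless $\beta$ is trivial on $[G,G]^I$, in which case $\beta$ is a one-dimensional character taking at most $|A|$ values. By Lemma~\ref{le:parseval}, at most $4|K|$ representations $\beta$ have $\|\sigma\Pi_\beta\|>1/2$. Let $\Gamma'$ be the intersection of their kernels, with $\Gamma'=\Gamma$ if there are none. Then $B=\Gamma/\Gamma'$ is Abelian, and $W=B\times K$ has at most $n$ elements. An eigenvector of $\sigma$ whose eigenvalue exceeds $1/2$ in absolute value has components only in the isotypic spaces of these $\beta$. So it is fixed by $\Gamma'$ and can be viewed as a function on $W$. On such functions, $\sigma$ acts as its image $\bar\sigma\in\C[W]$. As $\theta>1/2$, it suffices to prove the statement for $\bar\sigma$.

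The probability measure $\rho=\bar\sigma^2$ is symmetric, has uniform marginal on $B$, and is invariant under left multiplication by the image of each $\tilde h$. Let
\[
S=\{\omega\in W:\rho(\omega)\ge1/n\},\qquad Q'=\langle S\rangle .
\]
Each set $\{b\}\times K$ has mass $1/|B|$, so it contains an element of $S$. Thus $Q'$ projects onto $B$. The set $S$ is non-empty and invariant under the image of each $\tilde h$, so $Q'$ contains these images. The diagonal map $G\to\Gamma\to B$ induces a homomorphism $\iota:A\to B$, because $B$ is Abelian. It follows that
\[
Q=\{(a,z)\in A\times K:(\iota(a),z)\in Q'\}
\]
is admissible, with fibre $Q_0=\{z:(1,z)\in Q'\}$. Hence $|Q'|=|B||Q_0|\ge|B|\lambda$, and $Q'$ has at most $|K|/\lambda$ right cosets in $W$.

Let $\mathcal V\le\ell^2(W)$ consist of the functions that sum to zero on every right coset of $Q'$. Its codimension is at most $|K|/\lambda$. Take $f\in\mathcal V$ with $\sum_\omega|f(\omega)|^2=1$. Some $\omega_0$ has $|f(\omega_0)|^2\ge1/n$. Since $f$ sums to zero on $Q'\omega_0$, some $\omega_1$ in that coset has $\operatorname{Re}\big(f(\omega_1)\overline{f(\omega_0)}\big)\le0$. Then $|f(\omega_1)-f(\omega_0)|^2\ge1/n$. As $S=S^{-1}$, there is a simple path from $\omega_0$ to $\omega_1$ with fewer than $n$ steps, each of the form $\omega\mapsto\omega'\omega$ with $\omega'\in S$. By the Cauchy--Schwarz inequality, the squared increments of $f$ along this path sum to at least $1/n^2$. Therefore
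\[
1-\|\bar\sigma f\|^2=\ip{(1-\rho)f}{f}=\frac12\sum_{\omega,\omega'\in W}\rho(\omega')\,|f(\omega'\omega)-f(\omega)|^2\ge\frac1{2n^3},
\]
and so $\|\bar\sigma f\|\le\theta$. Consequently, the span of the eigenvectors whose eigenvalues exceed $\theta$ in absolute value meets $\mathcal V$ only in $0$. Its dimension is thus at most $|K|/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:averaged}]
Let $\sigma=\mu P_I=P_I\mu$, so that $\mu^mP_I=\sigma^m$. Put $N=\varphi(H\cap M)$, a group of order $\nu$ in the one-sided and two-sided modes and of order $|\varphi(H)|$ in the noisy mode. The measure $\sigma$ has uniform marginal on $\Gamma$. It is invariant under left multiplication by $M^I$ and by each $\tilde h$. For $h\in H\cap M$ we have $(1,\varphi(h))=(h,1)^{-1}\tilde h$, so $\sigma$ is also invariant under left multiplication by $\{1\}\times N$. Hence $\sigma(\ba,z)\le1/(|\Gamma||N|)$ for all $(\ba,z)$, and~\eqref{eq:basic} gives $\ip{\sigma\xi}{\xi'}\le1/|N|$. This proves the lemma in the one-sided and noisy modes.

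Consider the two-sided mode, and let $J$ be the uniform measure on $\{1\}\times N$. We have just seen that $J\sigma=\sigma$, and taking adjoints gives $\sigma J=\sigma$. Let $Z$ be the spectral projection of $\sigma$ for the eigenvalues of absolute value greater than $\theta$. It is a real polynomial in $\sigma$ without constant term. Hence $Z\in\C[\Gamma\times K]$ and $JZ=ZJ=Z$. It follows that $Z'=J-Z$ is a projection orthogonal to $Z$, and that
\[
\sigma^m=Z\sigma^mZ+Z'\sigma^mZ',\qquad\|\sigma Z'\|=\|\sigma(1-Z)\|\le\theta .
\]
Therefore
\begin{equation}\label{eq:split}
\ip{\sigma^m\xi}{\xi'}\le\|Z\xi\|\,\|Z\xi'\|+\theta^m\|Z'\xi\|\,\|Z'\xi'\|\le\tfrac12\big(\Psi(\xi)+\Psi(\xi')\big),
\end{equation}
where
\[
\Psi(\xi)=\|Z\xi\|^2+\theta^m\|Z'\xi\|^2=(1-\theta^m)\ip{Z\xi}{\xi}+\theta^m\ip{J\xi}{\xi}.
\]
By~\eqref{eq:basic}, $\ip{J\xi}{\xi}\le1/\nu$. In the regular representation, $Z$ is a positive semidefinite matrix whose entries are the coefficients $Z(\ba,z)$ and whose diagonal entries all equal $Z(1,1)$. So Lemma~\ref{le:spectral} gives
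\[
|Z(\ba,z)|\le Z(1,1)=\frac{\operatorname{rank}Z}{|\Gamma||K|}\le\frac1{|\Gamma|\lambda}.
\]
Applying~\eqref{eq:basic} once more, we obtain $\ip{Z\xi}{\xi}\le1/\lambda$. Thus $\Psi(\xi)\le(1-\theta^m)/\lambda+\theta^m/\nu=s_k$. The same bound holds for $\xi'$, and~\eqref{eq:split} completes the proof.
\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

This section proves Theorem~\ref{th:alg}. Both algorithms begin by computing a solution $x\mapsto a_x$ over the Abelian group $A$, which takes polynomial time~\cite{GR02}. They then assign the variables independently at random. The first algorithm extends the folklore lifting procedure described in~\cite{BK}.

\paragraph{Lifting to an admissible subgroup}
Fix an admissible $Q$ with $|Q_0|=\lambda$. Give $x$ a value $z_x$ chosen uniformly among the $\lambda$ elements $z$ with $(a_x,z)\in Q$. Evaluate the left-hand side of an equation in $Q$, reading $x$ as $(a_x,z_x)$ and $h$ as $(\bar h,\varphi(h))$. The first coordinate of the result is $1$, so the second lies in $Q_0$. Once the other variables are fixed, the second coordinate is an injective function of $z_{x_1}$. Hence exactly one of the $\lambda$ choices of $z_{x_1}$ satisfies the equation.

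This shows that each equation holds with probability $1/\lambda$ as long as one of its variables is still random. The method of conditional expectations therefore applies, for equations of any length, and finds an assignment that satisfies weight at least $1/\lambda$.

\paragraph{Randomised rounding for 3-LIN}
We use the following fact: if the sum of three independent Bernoulli variables has an integer mean, then it equals its mean with probability at least $4/9$. This is clear for means $0$ and $3$, and complementation reduces mean $2$ to mean $1$. In the remaining case, let $p_1,p_2,p_3$ be the three means, with $p_1+p_2+p_3=1$. Put $b=p_1p_2+p_1p_3+p_2p_3\le1/3$ and $c=p_1p_2p_3$. Schur's inequality gives $1+9c\ge4b$. So the probability of exactly one success is $1-2b+3c\ge(2-2b)/3\ge4/9$.

Let $N=\varphi(H\cap[G,G])$. Choose a surjective homomorphism
\[
\chi:\varphi(H)\to\prod_{i=1}^r\tfrac1{n_i}\Z/\Z
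\]
with kernel $N$, for suitable integers $n_i$. The map $\bar h\mapsto\chi(\varphi(h))$ is a well-defined homomorphism on $\bar H$. Since $\Q/\Z$ is divisible, it extends to a homomorphism $\chi':A\to(\Q/\Z)^r$. For each variable $x$ and each $i\in[r]$, take the rational $t_{x,i}\in[0,n_i)$ with $t_{x,i}/n_i\equiv\chi'_i(a_x)\pmod1$. Round it independently to $Y_{x,i}\in\{\lfloor t_{x,i}\rfloor,\lceil t_{x,i}\rceil\}$ so that $\E Y_{x,i}=t_{x,i}$. Finally, give $x$ a uniform value in the coset of $N$ that $\chi$ maps to $(Y_{x,i}/n_i)_{i\in[r]}$.

Consider an equation with variables $x_1,x_2,x_3$ and exponents $e_1,e_2,e_3$. It holds in $A$, so for every $i$,
\[
\frac1{n_i}\sum_{j=1}^3e_jt_{x_j,i}+\sum_{j=0}^3\chi_i(\varphi(h_j))\equiv0\pmod1 .
\]
In particular, $\sum_je_jt_{x_j,i}$ is an integer. Each $e_jY_{x_j,i}$ is an integer plus a Bernoulli variable. Hence, with probability at least $(4/9)^r$, we have $\sum_je_jY_{x_j,i}=\sum_je_jt_{x_j,i}$ for all $i$. Given any such outcome of the rounding, the left-hand side of the equation lies in $\ker\chi=N$ and is uniform there. The equation thus holds with probability at least $(4/9)^r/\nu$. Conditional expectations again make the algorithm deterministic, and Theorem~\ref{th:alg} follows.\qed

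\appendix

\section{Proofs from Section~\ref{sec:background}}\label{ap:background}

\begin{proof}[Proof of Lemma~\ref{le:chains}]
For the first part, apply a satisfying labelling of $\Sigma$ to each coordinate of $w$.

For the second part, fix $i<j$ and all edges of the chain other than $u_jv_j$. Then $w_i$ is a function of $u_j$ alone, and $w_j$ is a function of $v_j$ alone. Label each $u\in U$ with the $j$-th coordinate of a uniform element of the corresponding list $L_{w_i}$. Label each $v\in V$ independently in the same way, using $L_{w_j}$. If a list is empty, use an arbitrary label. Whenever $\pi_{ij}(L_{w_i})$ meets $L_{w_j}$, this random labelling satisfies $u_jv_j$ with probability at least $1/C^2$. Since $\Sigma$ has value at most $\alpha$, the two sets meet for at most a $C^2\alpha$-fraction of the edges $u_jv_j$. Averaging over the other edges and taking a union bound over the pairs $i<j$ gives the claim.
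\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:parseval}]
In the regular representation of $\Gamma\times K$,
\[
\tr(\mu^*\mu)=|\Gamma||K|\sum_{\ba,z}|\mu(\ba,z)|^2\le|\Gamma||K|\sum_\ba|\Gamma|^{-2}=|K|.
\]
For each irreducible representation $\beta'$ of $K$, the product $\beta\otimes\beta'$ occurs in the regular representation with multiplicity $\dim\beta\cdot\dim\beta'\ge\dim\beta$. Moreover, $\|\mu\Pi_\beta\|=\max_{\beta'}\|(\beta\otimes\beta')(\mu)\|$. So the $\beta$-isotypic component contributes at least $\dim\beta\cdot\|\mu\Pi_\beta\|^2$ to $\tr(\mu^*\mu)$. Summing over $\beta$ proves the lemma.
\end{proof}

\end{document}
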